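\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\cV{\mathcal{V}}
\newcommand\cU{\mathcal{U}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Globally Optimal Linear Features for Two Gaussian Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear feature extraction reduces the dimension of data while keeping two classes as distinguishable as possible. For Gaussian classes, the best $d$ features are classical when the means agree or the covariances agree. When both differ, the problem is a nonconvex optimization over subspaces, and since the 1960s it has been handled by heuristics and local search. We solve it for the Bhattacharyya distance, every Chernoff distance and both Kullback--Leibler divergences. The optimal features come from eigenvectors of the difference of the two covariance matrices, bordered by one row and column that depend on at most two scalars. This gives an exact formula for the optimum and a fully polynomial approximation scheme. The same matrix solves the likelihood problem of two-class heteroscedastic discriminant analysis. For the Bayes error, we describe the optimal features and approximate the minimum to any fixed accuracy in polynomial time.
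\end{abstract}

\section{Introduction}
Linear discriminant analysis is the standard method of supervised dimension reduction \citep{fisher}. For two Gaussian classes with a common covariance, its single feature keeps all information about the class. If the classes have a common mean instead, the best features are generalized eigenvectors of the two covariance matrices \citep{kadota,fukunaga,dwivedi}.

Real classes usually differ in both mean and covariance. The directions that separate the means then compete with those that separate the covariances, and the best features are generally mixtures of the two kinds. Finding the $d$ features that maximize a measure of separation such as the Bhattacharyya distance \citep{kailath} is an old problem in pattern recognition. The textbook treatment of \citet[Chapter 10]{fukunaga} solves the two special cases and gives suboptimal procedures for the general one.

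Later work has followed three routes. One changes the criterion so that it becomes an eigenvalue problem \citep{loog}. A second keeps the criterion and searches for a stationary point \citep{guseman,rueda}, as is also done for likelihood-based methods \citep{kumar,cook}. A third treats a single feature, for which a scalar search suffices \citep{anderson,peterson}, and adds further features greedily \citep{bajovic}. To our knowledge, no efficient method with a guarantee of global optimality was known for general $d$.

We show that the search over subspaces reduces exactly to a search over at most two real numbers, whatever the dimensions. For each value of these numbers, one diagonalizes a symmetric matrix and discards its least informative eigenvalues, much as in principal component analysis.

Our contributions are as follows. Theorem~\ref{thm:main} gives the exact optimum for all Chernoff distances and both Kullback--Leibler (KL) divergences. Theorem~\ref{thm:hda} does the same for heteroscedastic discriminant analysis. Theorem~\ref{thm:alg} turns both formulas into global algorithms, using a number of eigendecompositions that does not depend on the conditioning of the data. Theorems~\ref{thm:bayes} and~\ref{thm:ptas} treat the Bayes error.

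Section~\ref{sec:back} reviews the criteria, and Section~\ref{sec:spectral} puts them in spectral form. Section~\ref{sec:main} contains the exact solution, the algorithm and an example. Section~\ref{sec:bayes} concerns the Bayes error. All proofs are collected in the Appendix.

\section{Background}\label{sec:back}
\subsection{Separation criteria}
Let the classes be $N(\mu_0,\Sigma_0)$ and $N(\mu_1,\Sigma_1)$ on $\RR^D$, with positive definite covariances, and put $\delta=\mu_1-\mu_0$. A full-rank matrix $W\in\RR^{D\times d}$ defines features $W^\top x$ with class densities $p_0$ and $p_1$. Each criterion below depends only on the column space $\cV$ of $W$.

Fix $\alpha\in[0,1]$ and write $\beta=1-\alpha$. For $0<\alpha<1$, the normalized Chernoff distance is
\[
J_\alpha(\cV)=-\frac{2}{\alpha\beta}\log\int p_0^{\beta}p_1^{\alpha}.
\]
Its limits are $J_0=2\KL(p_0\|p_1)$ and $J_1=2\KL(p_1\|p_0)$. The Bhattacharyya distance is $J_{1/2}/8$, and maximizing it also maximizes the Hellinger distance. The Chernoff information $\max_\alpha\alpha\beta J_\alpha/2$ is the best error exponent for classifying a group of independent observations from one class \citep{chernoff}.

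We drop the subscript $\alpha$ when it is fixed. The problem is to find
\[
J_d^*=\max_{\dim\cV=d}J(\cV)
\]
together with a maximizing subspace.

\subsection{Heteroscedastic discriminant analysis}
\citet{kumar} and \citet{cook} estimate a discriminant subspace by maximum likelihood. For two classes with sample proportions $\alpha,\beta\in(0,1)$ and sample moments $\mu_i,\Sigma_i$, the objective is
\[
\cL(\cV)=\log\det(W^\top\Sigma_TW)-\alpha\log\det(W^\top\Sigma_0W)-\beta\log\det(W^\top\Sigma_1W),
\]
where $\Sigma_T=\alpha\Sigma_0+\beta\Sigma_1+\alpha\beta\delta\delta^\top$ is the total covariance. Write $\cL_d^*$ for its maximum over $d$-dimensional subspaces.

\section{A spectral form of the criteria}\label{sec:spectral}
Change coordinates so that $\mu_0=0$ and $\alpha\Sigma_0+\beta\Sigma_1=I$. In terms of the \emph{contrast matrix} $C=\Sigma_1-\Sigma_0$, we then have
\[
\Sigma_0=I-\beta C,\qquad\Sigma_1=I+\alpha C,
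\]
and the spectrum of $C$ lies in $(-1/\alpha,1/\beta)$. On this interval define
\[
k(t)=-\frac1\beta\log(1-\beta t)-\frac1\alpha\log(1+\alpha t),\qquad Q(t)=(1-\beta t)(1+\alpha t).
\]
At $\alpha\in\{0,1\}$ we take limits, so that $k(t)=-t-\log(1-t)$ when $\alpha=0$. Outside the interval we set $k=+\infty$. Since $k(0)=0$ and $k'(t)=t/Q(t)$, the function $k$ is nonnegative and increases as $t$ moves away from zero.

Let $V$ be an orthonormal basis of $\cV$, and put $A=V^\top CV$ and $m=V^\top\delta$. Evaluating the Gaussian integral and the determinants gives
\begin{equation}\label{eq:J}
J(\cV)=\tr k(A)+\|m\|^2,\qquad\cL(\cV)=\alpha\beta\tr k(A)+\log(1+\alpha\beta\|m\|^2).
\end{equation}
By Cauchy interlacing, applied separately to the positive and negative eigenvalues, neither criterion decreases when $\cV$ is enlarged.

The first term of $J$ is maximized by eigenvectors of $C$, and the second by any subspace containing $\delta$. The difficulty is to maximize their sum.

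\section{The bordered contrast matrix}\label{sec:main}
\subsection{Exact solution}
Let $B=Q(C)=\Sigma_0\Sigma_1$, which is positive definite, and let $\eta_0=(1+\alpha\beta\|\delta\|^2)^{-1}$. For $\eta\in[\eta_0,1]$ and $\omega\in\RR$, define
\[
H(\eta,\omega)=\begin{pmatrix}C&\sqrt\eta\,B^{1/2}\delta\\[2pt]\sqrt\eta\,\delta^\top B^{1/2}&\omega\end{pmatrix}.
\]
Order its eigenvalues so that $k(\theta_1)\ge\cdots\ge k(\theta_{D+1})$. Take corresponding orthonormal eigenvectors, and let $z_i\in\RR^D$ consist of the first $D$ entries of the $i$th one. Set
\begin{align*}
\cV_d(\eta,\omega)&=\spn\{B^{-1/2}z_1,\dots,B^{-1/2}z_d\},\\
S_d(\eta,\omega)&=\sum_{i=d+1}^{D+1}k(\theta_i),\qquad
p(\eta)=\frac{\eta^{-1}-1+\log\eta}{\alpha\beta}.
\end{align*}
If the span has dimension less than $d$, extend it arbitrarily to dimension $d$. When $\alpha\beta=0$, the only allowed value is $\eta=1$, and we set $p(1)=0$.

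\begin{theorem}\label{thm:main}
For every pair of Gaussian classes, every $\alpha\in[0,1]$ and every $0\le d<D$,
\[
J(\RR^D)-J_d^*=\inf_{\eta\in[\eta_0,1],\ \omega\in\RR}\big\{S_d(\eta,\omega)+p(\eta)\big\}.
\]
Moreover, every $(\eta,\omega)$ satisfies
\begin{equation}\label{eq:achieve}
J(\RR^D)-J(\cV_d(\eta,\omega))\le S_d(\eta,\omega)+p(\eta).
\end{equation}
In particular, minimizing parameters give globally optimal features.
\end{theorem}
See Appendix~\ref{pf:main} for the proof. Apart from the penalty $p$, the separation lost by the best projection is a sum over discarded eigenvalues. For the KL divergences there is no penalty, and $\omega$ is the only parameter.

\begin{remark}
The classical solutions are special cases. If $\delta=0$, the choice $\omega=0$ discards a zero eigenvalue and the $D-d$ least informative eigenvalues of $C$. If $C=0$, the limit $\omega\to\infty$ gives Fisher's direction. Such limits are the reason for writing an infimum.
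\end{remark}

\subsection{The maximum likelihood subspace}
For the likelihood criterion, the right value of $\eta$ is known in advance.

\begin{theorem}\label{thm:hda}
For $0<\alpha<1$ and $0\le d<D$,
\[
\cL(\RR^D)-\cL_d^*=\alpha\beta\inf_{\omega\in\RR}S_d(\eta_0,\omega).
\]
Moreover, $\cL(\RR^D)-\cL(\cV_d(\eta_0,\omega))\le\alpha\beta S_d(\eta_0,\omega)$ for every $\omega$.
\end{theorem}
This is proved in Appendix~\ref{pf:hda}.

\subsection{Choosing the parameters}
The function $S_d+p$ need not be convex, but it can be minimized globally. If $\theta$ is not an eigenvalue of $C$, the secular equation for a bordered matrix \citep{golub} says that $\theta$ is an eigenvalue of $H(\eta,\omega)$ exactly when
\begin{equation}\label{eq:line}
\omega=\theta+\eta\,\delta^\top B(C-\theta I)^{-1}\delta.
\end{equation}
This is a straight line in the $(\eta,\omega)$ plane. The algorithm draws these lines for a grid of values of $\theta$, adds a grid of lines $\eta=\text{constant}$, and tests their intersection points. We work in real arithmetic and count eigendecompositions of symmetric matrices of order at most $D+1$.

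\begin{theorem}\label{thm:alg}
Let $1\le d<D$ and $\varepsilon\in(0,1)$. A $d$-dimensional subspace with $J(\cV)\ge(1-\varepsilon)J_d^*$ can be found with $O(D^4/\varepsilon^2)$ eigendecompositions. For the two KL divergences, and for the same guarantee on $\cL$, $O(D^2/\varepsilon)$ suffice. The implied constants are absolute.
\end{theorem}

\begin{corollary}\label{cor:chernoff}
The Chernoff information of $d$ linear features can be maximized to within a factor $1-\varepsilon$ with $O(D^4/\varepsilon^3)$ eigendecompositions.
\end{corollary}
Both proofs are in Appendix~\ref{pf:alg}.

\subsection{A two-dimensional example}
Take $\alpha=1/2$, $d=1$, $C=\diag(1,-1)$ and $\delta=\sqrt{8/13}\,(1,1)^\top$. For the direction at angle $\varphi$, put $s=\sin2\varphi$. Then
\[
J=-2\log\frac{3+s^2}{4}+\frac8{13}(1+s).
\]
An eigenvector of $C$ gives $J\approx1.191$, and Fisher's direction gives $J\approx1.231$. The maximum $J\approx1.338$ occurs at $s=1/2$, where the loss is $2\log(13/9)+4/13$.

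At $\eta=13/14$ and $\omega=4\sqrt3/7$, the matrix $H$ has the eigenvalue $\sqrt3$, whose eigenvector gives $\varphi=\pi/12$. The two discarded eigenvalues have sum $-3\sqrt3/7$ and product $-4/7$. Hence $S_1+p=2\log(13/9)+4/13$, in agreement with Theorem~\ref{thm:main}.

\section{The Bayes error}\label{sec:bayes}
For prior probabilities $\pi_0,\pi_1>0$, the Bayes error of the features is $R(\cV)=\int\min(\pi_0p_0,\pi_1p_1)$. Let $R_d^*$ be its minimum over $d$-dimensional subspaces. \citet{anderson} showed that admissible linear rules are obtained by solving a linear system whose matrix is a combination of $\Sigma_0$ and $\Sigma_1$. A description of the same kind holds for any number of features.

\begin{theorem}\label{thm:bayes}
Let $\cV$ have the smallest dimension among subspaces with $R(\cV)=R_d^*$. Then $\cV$ has a basis $(w_i)$ for which
\[
\big(a_i\Sigma_0+(1-a_i)\Sigma_1\big)w_i\in\RR\delta
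\]
with real numbers $a_i$, not necessarily in $[0,1]$.
\end{theorem}
The proof is in Appendix~\ref{pf:bayes}. The minimum can also be approximated in polynomial time, uniformly in $d$.

\begin{theorem}\label{thm:ptas}
For $1\le d<D$ and $\varepsilon\in(0,1/2)$, a $d$-dimensional subspace with $R(\cV)\le R_d^*+\varepsilon$ can be found with two eigendecompositions and $O(D^3)+f(\varepsilon)$ further operations, where $f$ depends only on $\varepsilon$.
\end{theorem}
Appendix~\ref{pf:ptas} gives the algorithm and its analysis.

\section{Discussion}
We have shown that optimal feature extraction for two Gaussian classes remains an eigenvalue problem when both means and covariances differ. The mean difference enters as a border of the contrast matrix, and at most two scalars have to be searched. This covers the Chernoff family, its KL endpoints and the heteroscedastic likelihood.

Three questions remain. Our result for the Bayes error is weaker than the others, because the function $f$ in Theorem~\ref{thm:ptas} is not polynomial in $1/\varepsilon$. Theorem~\ref{thm:main} treats each KL divergence separately and does not cover their sum. Finally, the argument needs all class covariances to be functions of one matrix, so it does not extend directly to three or more classes.

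\section{Appendix}
\subsection{Invariant subspaces of the bordered matrix}
Conjugating $H(\eta,\omega)$ by $\diag(B^{1/2},\eta^{-1/2})$ gives
\[
\widetilde H=\begin{pmatrix}C&\delta\\\eta\,\delta^\top B&\omega\end{pmatrix}.
\]
It has the same eigenvalues as $H$, and the first $D$ entries of its eigenvectors are the vectors $B^{-1/2}z_i$.

Complete an orthonormal basis $V$ of $\cV$ to an orthogonal matrix $(V,V_\perp)$. Besides $A$ and $m$, put $M=V_\perp^\top CV_\perp$ and $e=V_\perp^\top\delta$. For $h\in\RR^d$, define the scalars
\begin{gather*}
w=\omega-h^\top m,\qquad\kappa=e^\top Me-\|e\|^2h^\top m,\qquad L=\eta^{-1}-\alpha\beta\|e\|^2,\\
\gamma=w/\eta+\alpha\beta\kappa-(\alpha-\beta)\|e\|^2,\qquad x=L-\beta\gamma,\qquad y=L+\alpha\gamma.
\end{gather*}
Substitution shows that
\begin{equation}\label{eq:x}
\alpha x+\beta y=L,\qquad\eta x=1-\beta w-\beta^2\eta(\|e\|^2+\alpha\kappa).
\end{equation}

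\begin{lemma}\label{lem:graph}
The subspace $\cU=\{(Vu,h^\top u):u\in\RR^d\}$ is invariant under $\widetilde H$ if and only if
\begin{equation}\label{eq:inv}
V_\perp^\top CV=-eh^\top\qquad\text{and}\qquad Q(A)m=LAh-\gamma h.
\end{equation}
In that case, the map $K$ induced by $\widetilde H$ on $\RR^{D+1}/\cU$ satisfies $\tr K=\tr M+w$ and
\begin{equation}\label{eq:dets}
\det(I-\beta K)=\eta x\,\frac{\det(I-\beta C)}{\det(I-\beta A)},\qquad
\det(I+\alpha K)=\eta y\,\frac{\det(I+\alpha C)}{\det(I+\alpha A)}.
\end{equation}
\end{lemma}
Rank-one residual conditions like the first one in \eqref{eq:inv} are familiar from rational Krylov methods in model reduction \citep{gugercin}.

\begin{proof}
Invariance means that $CV+\delta h^\top=VN$ and $\eta\delta^\top BV+\omega h^\top=h^\top N$ for some matrix $N$. The first equation holds exactly when $N=A+mh^\top$ and $V_\perp^\top CV=-eh^\top$. Assume this. In the basis $(V,V_\perp)$,
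\[
C=\begin{pmatrix}A&-he^\top\\-eh^\top&M\end{pmatrix},\qquad\delta=\begin{pmatrix}m\\e\end{pmatrix}.
\]
Thus $V^\top C\delta=Am-\|e\|^2h$ and $e^\top V_\perp^\top C\delta=\kappa$, so $V^\top C^2\delta=A^2m-\|e\|^2Ah-\kappa h$. Since $B=I+(\alpha-\beta)C-\alpha\beta C^2$,
\[
V^\top B\delta=Q(A)m+\alpha\beta\|e\|^2Ah+\big(\alpha\beta\kappa-(\alpha-\beta)\|e\|^2\big)h.
\]
The second invariance equation reads $\eta V^\top B\delta=Ah-wh$. By the last display, this is the second condition in \eqref{eq:inv}.

Now assume \eqref{eq:inv}. As a basis of the quotient, use the classes of the columns of $V_\perp$ and of the last coordinate vector. Then
\[
K=\begin{pmatrix}M&e\\\eta\,\delta^\top BV_\perp+\|h\|^2e^\top&w\end{pmatrix},
\]
which gives the trace. Let $a=(I+\alpha C)\delta$ have components $a_1,a_2$ in the basis $(V,V_\perp)$. Since $B\delta=(I-\beta C)a$, we have
\begin{gather*}
a_1=(I+\alpha A)m-\alpha\|e\|^2h,\qquad a_2^\top e=\|e\|^2+\alpha\kappa,\\
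V_\perp^\top B\delta=(I-\beta M)a_2+\beta(h^\top a_1)e.
\end{gather*}
In $I-\beta K$, add $\beta\eta a_2^\top$ times the first block row to the last row. By \eqref{eq:x}, the last row becomes
\[
\Big(-\beta\eta\big[L\|h\|^2+\beta h^\top(I+\alpha A)m\big]e^\top,\ \ \eta x\Big).
\]
By \eqref{eq:inv}, $xh=(I-\beta A)[Lh+\beta(I+\alpha A)m]$. The bracket in the last row therefore equals $xg$, where $g=h^\top(I-\beta A)^{-1}h$. Hence
\[
\det(I-\beta K)=\eta x\det\begin{pmatrix}I-\beta M&-\beta e\\-\beta ge^\top&1\end{pmatrix}
=\eta x\det(I-\beta M-\beta^2g\,ee^\top).
\]
The last matrix is the Schur complement of $I-\beta A$ in $I-\beta C$. This proves the first identity in \eqref{eq:dets}.

For the second, replace $(\alpha,\beta,C,\omega,h)$ by $(\beta,\alpha,-C,-\omega,-h)$. This preserves $B$, $L$ and \eqref{eq:inv}, exchanges $x$ with $y$, and replaces $K$ by a matrix similar to $-K$.
\end{proof}

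The eigenvalues of $K$ are $D+1-d$ of the eigenvalues of $H$, counted with multiplicity. Write $\tr k(K)$ for the sum of $k$ over them, and put $\Delta=\tr k(C)-\tr k(A)$.

\begin{lemma}\label{lem:gap}
Assume \eqref{eq:inv}. Then $\tr k(K)$ is finite if and only if $x,y>0$. In that case, with $\psi(t)=t-1-\log t\ge0$,
\begin{equation}\label{eq:gap}
\tr k(K)+p(\eta)=J(\RR^D)-J(\cV)+\frac{\psi(x)}\beta+\frac{\psi(y)}\alpha,
\end{equation}
where a term with zero denominator is omitted.
\end{lemma}
\begin{proof}
By interlacing with $C$, the matrix $H$ has at most one eigenvalue that is at least $1/\beta$, and at most one that is at most $-1/\alpha$. The spectrum of $K$ therefore lies in $(-1/\alpha,1/\beta)$ exactly when both determinants in \eqref{eq:dets} are positive, that is, when $x,y>0$.

For $0<\alpha<1$, taking logarithms in \eqref{eq:dets} gives
\begin{equation}\label{eq:log}
\alpha\beta\tr k(K)=\alpha\beta\Delta-\log\eta-\alpha\log x-\beta\log y.
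\end{equation}
Add $\alpha\beta p(\eta)=\alpha x+\beta y+\alpha\beta\|e\|^2-1+\log\eta$. Since $J(\RR^D)-J(\cV)=\Delta+\|e\|^2$, we obtain \eqref{eq:gap}.

For $\alpha=0$, we have $\eta=1$ and $x=1-w-\|e\|^2$. Then
\[
\tr k(K)=-\tr K-\log\det(I-K)=\Delta-w-\log x=\Delta+\|e\|^2+\psi(x).
\]
The case $\alpha=1$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
\begin{proof}
We first prove \eqref{eq:achieve}, and may assume that $S_d(\eta,\omega)$ is finite. Let $\cU$ be spanned by the $d$ retained eigenvectors of $\widetilde H$.

If $\cU$ does not contain the last coordinate vector, it has the form in Lemma~\ref{lem:graph}, with $\cV=\cV_d(\eta,\omega)$ and $\tr k(K)=S_d$. Then \eqref{eq:gap} gives \eqref{eq:achieve}.

Otherwise $\cU=\cV_0\oplus\RR$, where $\cV_0\subset\cV_d(\eta,\omega)$. Invariance gives $\delta\in\cV_0$ and $C\cV_0\subset\cV_0$. The discarded eigenvalues are those of $C$ on $\cV_0^\perp$, so $J(\RR^D)-J(\cV_0)=S_d$. Monotonicity of $J$ and $p\ge0$ again give \eqref{eq:achieve}.

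It remains to prove $\inf(S_d+p)\le J(\RR^D)-J_d^*$. We use induction on $d$. Let $\cV$ be a maximizer, which exists by compactness. Moving $V$ in the direction $V_\perp X$ changes $A$ at the rate $X^\top V_\perp^\top CV+V^\top CV_\perp X$ and $m$ at the rate $X^\top e$. By \eqref{eq:J}, stationarity gives
\begin{equation}\label{eq:stat}
V_\perp^\top CV\,AQ(A)^{-1}+em^\top=0.
\end{equation}

\emph{Case 1: $A$ is invertible.} This includes the base case $d=0$. Put $h=A^{-1}Q(A)m$ and $\eta=(1+\alpha\beta\|e\|^2)^{-1}\in[\eta_0,1]$, so that $L=1$. Choose $\omega$ so that $\gamma=0$. The first condition in \eqref{eq:inv} follows from \eqref{eq:stat}, and the second from the definition of $h$. Since $x=y=1$, Lemma~\ref{lem:gap} gives
\[
S_d(\eta,\omega)+p(\eta)\le\tr k(K)+p(\eta)=J(\RR^D)-J_d^*.
\]

\emph{Case 2: some $u\ne0$ satisfies $Au=0$ and $m^\top u=0$.} Removing the direction $Vu$ from $\cV$ leaves $J$ unchanged, so $J_d^*=J_{d-1}^*$. Since $S_d\le S_{d-1}$, the induction hypothesis gives the claim.

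\emph{Case 3: $\ker A=\RR u$ with $m^\top u\ne0$.} Multiplying \eqref{eq:stat} by $u$ gives $e=0$. Then \eqref{eq:stat} says that $V_\perp^\top CV$ vanishes on $u^\perp$, which is the range of $AQ(A)^{-1}$. As $A$ preserves $u^\perp$, the $(d-1)$-dimensional subspace $V(u^\perp)$ is invariant under $C$. Hence $J(\RR^D)-J_d^*=\Delta$ is the sum of $k$ over $D+1-d$ eigenvalues of $C$. As $\omega\to\infty$ with $\eta$ fixed, $D$ eigenvalues of $H$ converge to those of $C$. Therefore $\limsup_{\omega\to\infty}S_d(1,\omega)\le\Delta$, and $p(1)=0$.

The cases are exhaustive, because a kernel of dimension at least two meets $m^\perp$ nontrivially.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hda}}\label{pf:hda}
\begin{proof}
Fix $\eta=\eta_0$. Then $L=1+\alpha\beta\|m\|^2$, and \eqref{eq:J} gives $\cL(\RR^D)-\cL(\cV)=\alpha\beta\Delta-\log\eta_0-\log L$. Whenever \eqref{eq:inv} holds and $x,y>0$, equation \eqref{eq:log} becomes
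\[
\alpha\beta\tr k(K)=\cL(\RR^D)-\cL(\cV)+\big[\log(\alpha x+\beta y)-\alpha\log x-\beta\log y\big].
\]
The bracket is nonnegative and vanishes when $x=y$. Use this identity in place of \eqref{eq:gap} in the preceding proof. The bound for $\cV_d(\eta_0,\omega)$ follows as before, since $\cL(\RR^D)-\cL(\cV_0)=\alpha\beta S_d$ in the case $\cU=\cV_0\oplus\RR$.

At a maximizer of $\cL$, equation \eqref{eq:stat} holds with $em^\top/L$ in place of $em^\top$. In Case 1, take $h=(LA)^{-1}Q(A)m$ and choose $\omega$ so that $\gamma=0$. Then \eqref{eq:inv} holds and $x=y=L>0$, so the bracket vanishes. Case 2 is unchanged. In Case 3 the loss is $\alpha\beta\Delta$, and we let $\omega\to\infty$ with $\eta=\eta_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:alg} and Corollary \ref{cor:chernoff}}\label{pf:alg}
\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $c_1,\dots,c_D$ be the eigenvalues of $C$, and put $T=J(\RR^D)=\sum_ik(c_i)+\|\delta\|^2$. We may assume $T>0$. For each of these $D+1$ terms, some single feature has $J$ at least as large. Hence $J_d^*\ge T/(D+1)$. Put $\rho=\varepsilon T/(D+1)^2$.

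Choose a finite set $\Theta\subset(-1/\alpha,1/\beta)$, disjoint from the spectrum of $C$, with two properties. Its extreme points lie on opposite sides of zero and satisfy $k>T$. Between consecutive points, $k$ varies by at most $\rho$. Also choose a grid in $[\eta_0,1]$, containing the endpoints, such that $p$ varies by at most $\rho$ between consecutive points. The function $k$ has two monotone branches, and $p$ is monotone with $0\le p\le\|\delta\|^2\le T$. Both grids can therefore have $O(D^2/\varepsilon)$ points.

Draw the line \eqref{eq:line} for each $\theta\in\Theta$, and the line $\eta=\eta'$ for each $\eta'$ in the second grid. Evaluate $S_d+p$ at the $O(D^4/\varepsilon^2)$ intersection points in the strip $\eta_0\le\eta\le1$, and return $\cV_d$ at the best one.

Consider any point $P$ of the strip at which $S_d+p$ is smaller than $k$ at both extreme points of $\Theta$. The infimum in Theorem~\ref{thm:main} is at most $T$, so all nearly minimizing points qualify. The discarded eigenvalues at $P$ lie strictly between the extreme points of $\Theta$.

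The point $P$ lies in the closure of a cell into which the lines cut the strip. When $\eta_0=1$, the cells are intervals. Inside the cell, no eigenvalue of $H$ belongs to $\Theta$. List the eigenvalues in increasing order. By continuity, each one stays in the closure of a single component of $\RR\setminus\Theta$ throughout the closed cell. The closed cell is a polyhedron containing no line, so it has a vertex, and this vertex was tested.

In moving from $P$ to that vertex, $p$ changes by at most $\rho$. So does $k$ at each of the $D+1-d\le D$ eigenvalues discarded at $P$. The best tested value thus exceeds the infimum by at most $(D+1)\rho\le\varepsilon J_d^*$. Theorem~\ref{thm:main} completes the proof for $J$.

For the KL divergences, the strip is the line $\eta=1$, so there are only $|\Theta|$ points to test. For $\cL$, run the same argument on the line $\eta=\eta_0$, with no penalty and with $T=\cL(\RR^D)/(\alpha\beta)$, and use Theorem~\ref{thm:hda}.
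\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chernoff}]
For fixed $\cV$, the function $g(\alpha)=-\log\int p_0^{1-\alpha}p_1^\alpha$ is concave and nonnegative by H\"older's inequality. Let $\alpha^*$ maximize it. If $\alpha^*\le1/2$ and $\alpha^*\le\alpha\le\alpha^*+\varepsilon/4$, then
\[
g(\alpha)\ge\frac{1-\alpha}{1-\alpha^*}\,g(\alpha^*)\ge(1-\varepsilon/2)\,g(\alpha^*).
\]
The case $\alpha^*\ge1/2$ is symmetric. It suffices to apply Theorem~\ref{thm:alg}, with accuracy $\varepsilon/2$, on a grid of values of $\alpha$ with mesh at most $\varepsilon/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bayes}}\label{pf:bayes}
\begin{proof}
Take $\mu_0=0$. Let $W$ be a basis of $\cV$, which we may assume is nonzero. Put $g=\pi_1p_1-\pi_0p_0$ and $\Omega=\{g>0\}$. Keep $\Omega$ fixed, and consider the rule that chooses class 1 when $W^\top x\in\Omega$. Its error is a smooth function of $W$ and is minimized at the given $W$. The derivative of a Gaussian density with respect to its covariance is half its Hessian, so
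\begin{equation}\label{eq:bayesstat}
\Sigma_0WG_0+\Sigma_1WG_1+\delta b^\top=0,\qquad
G_0=\pi_0\int_\Omega\nabla^2p_0,\quad G_1=-\pi_1\int_\Omega\nabla^2p_1,
\end{equation}
for some vector $b$.

We claim that $G_0+G_1$ is positive definite. For a unit vector $v$, we have $v^\top(G_0+G_1)v=-\int_\Omega\partial_v^2g$. On each line parallel to $v$, the function $g$ is a smooth positive multiple of $\log(\pi_1p_1/\pi_0p_0)$, a polynomial of degree at most two. The integral along the line is therefore the sum of $|\partial_vg|$ over the sign changes of $g$, and each such term is positive. If the total were zero, $g$ would change sign on almost no such line. The Bayes rule would then depend only on the projection onto $v^\perp$, contradicting the minimality of $\dim\cV$.

Hence some invertible $N$ satisfies $N^\top G_0N=\diag(a_i)$ and $N^\top G_1N=\diag(1-a_i)$. Multiplying \eqref{eq:bayesstat} on the right by $N$ shows that the columns of $WN^{-\top}$ form the required basis.
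\end{proof}

\subsection{Proof of Theorem \ref{thm:ptas}}\label{pf:ptas}
\begin{proof}
Use the coordinates of Section~\ref{sec:spectral} with $\alpha=1/2$, so that $k(t)=-2\log(1-t^2/4)\ge t^2/2$. Let $C$ have orthonormal eigenvectors $u_i$ with $|c_1|\ge|c_2|\ge\cdots$, and set $c_i=0$ for $i>D$. Put $\Lambda=8\log(1/\varepsilon)>1$. Enlarging a subspace never increases $R$, so outputs of dimension less than $d$ can be extended arbitrarily.

The inequality $\min(a,b)\le\sqrt{ab}$ gives $R\le e^{-J/8}$. If $\|\delta\|^2\ge\Lambda$, output $\RR\delta$. If $\sum_{i\le d}k(c_i)\ge\Lambda$, output $\spn(u_1,\dots,u_d)$. In both cases $R\le\varepsilon$. We may therefore assume that
\[
\|\delta\|^2<\Lambda,\qquad\sum_{i\le d}c_i^2<2\Lambda,\qquad\Sigma_0,\Sigma_1\succeq\tfrac12e^{-\Lambda/2}I.
\]
Let $s=\lceil c\Lambda^3/\varepsilon^2\rceil$, where $c$ is a sufficiently large absolute constant.

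\emph{Few features: $d<s^2$.} Round each $c_i$ toward zero to a multiple of $\rho$. By Pinsker's inequality, this changes the error of each $d$-dimensional subspace by $O(se^{\Lambda/2}\rho)$. Choose $\rho$, depending only on $\varepsilon$, so that the change is at most $\varepsilon/4$.

The rounded matrix has at most $4/\rho+1$ eigenspaces. In each one, fix a subspace that contains the corresponding component of $\delta$ and has dimension $d+1$, or take the whole eigenspace if it is smaller. Any $d$-dimensional subspace can be carried into the sum of these subspaces by an orthogonal map that preserves each eigenspace and fixes $\delta$. Such a map preserves both classes.

The rounded problem thus reduces to a dimension bounded in terms of $\varepsilon$. By Pinsker's inequality again, $R$ is Lipschitz in the orthonormal basis, with a constant bounded in terms of $\varepsilon$. Searching a finite net and evaluating $R$ by quadrature finds an $\varepsilon/2$-optimal subspace for the rounded problem in $f(\varepsilon)$ operations.

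\emph{Many features: $d\ge s^2$.} Output $\widehat\cV=\spn(u_1,\dots,u_{d-1},\delta)$. Let $E=\spn(u_1,\dots,u_s)$, and let $\delta'$ be the projection of $\delta$ onto $E^\perp$.

Consider any subspace $F\subset E^\perp$ with $\delta'\in F$ and $\dim F\le d+1$. Let $a_i$ be the eigenvalues of the compression of $C$ to $F$, and let $m_i$ be the coordinates of $\delta'$ in an eigenbasis. Put $\sigma_F^2=\|\delta'\|^2+\frac12\sum a_i^2$. Compression does not increase singular values, so $|a_i|\le\tau:=\sqrt{2\Lambda/s}$ and
\begin{equation}\label{eq:sigma}
\sigma_F^2\le\|\delta'\|^2+\frac12\sum_{i=s+1}^{d-1}c_i^2+\frac{(s+2)\Lambda}{d}=O(\Lambda).
\end{equation}
Under class 0, the log-likelihood ratio on $F$ is
\[
\ell_F=\sum_i\left[\frac{a_i}{2+a_i}(g_i^2-1)+\frac{\sqrt{1-a_i/2}}{1+a_i/2}\,m_ig_i\right]-\frac{\sigma_F^2}2\big(1+O(\tau)\big),
\]
where the $g_i$ are independent standard Gaussians. Hence $\ell_F+\sigma_F^2/2$ is within $O(\tau\Lambda)$ in $L^2$ of $Z=\sum_i[a_i(g_i^2-1)/2+m_ig_i]$.

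Gaussian integration by parts gives $\EE[Z\phi(Z)]=\EE[U\phi'(Z)]$ for smooth Lipschitz $\phi$, with $U=\sum_i(a_ig_i+m_i)(a_ig_i/2+m_i)$. Here $\EE U=\sigma_F^2$ and $\operatorname{Var}U\le\frac94\tau^2\sigma_F^2$. Whenever such an identity holds, Stein's method bounds the Wasserstein distance by
\[
W_1\big(Z,N(0,\sigma^2)\big)\le\sigma^{-1}\EE|U-\sigma^2|\qquad(\sigma>0);
\]
see \citet{nourdin}. Consequently the law of $\ell_F$ is within $O(\tau\Lambda)$ of $N(-\sigma_F^2/2,\sigma_F^2)$ in $W_1$. This is also true, trivially, when $\sigma_F=0$.

Let $r(\sigma)$ be the Bayes error when the features in $E$ are supplemented by an independent observation that is $N(0,1)$ in class 0 and $N(\sigma,1)$ in class 1. The function $r$ is nonincreasing and 1-Lipschitz on $[0,\infty)$. Since $E$ is invariant under $C$, the features in $E$ and $F$ are independent in both classes. The Bayes error is the class-0 expectation of $\min(\pi_0,\pi_1e^\ell)$, a 1-Lipschitz function of the log-likelihood ratio $\ell$. Therefore
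\[
|R(E\oplus F)-r(\sigma_F)|=O(\tau\Lambda).
\]

Every $d$-dimensional $\cV$ lies in some such $E\oplus F$. Moreover, $\widehat\cV=E\oplus\widehat F$, where $\widehat F=\spn(u_{s+1},\dots,u_{d-1},\delta')$. By \eqref{eq:sigma}, $\sigma_F^2\le\sigma_{\widehat F}^2+3\Lambda/s$. It follows that
\[
R(\cV)\ge R(E\oplus F)\ge R(\widehat\cV)-\sqrt{3\Lambda/s}-O(\tau\Lambda)\ge R(\widehat\cV)-\varepsilon,
\]
by the choice of $s$.
\end{proof}

\end{document}
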